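# A direct proof that ratios of consecutive Betti numbers are bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura recently answered a question of Avramov by proving that, over any noetherian local ring, the ratios of consecutive Betti numbers are eventually bounded above and below by positive constants that depend only on the ring. We give a short proof from first principles. The upper bound follows from the ascending chain condition and one count of lengths, without Koszul complexes, Tor, or a change of rings. The method also gives the best possible range of degrees in terms of the dimension.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Write $\beta_n(M)$ for the $n$th Betti number of a finitely generated $R$-module $M$, and $\ell$ for length.

### Known results

Avramov [Av, Problem 4.3.1] asked whether $\limsup_n \beta_{n+1}(M)/\beta_n(M)$ is finite whenever $M$ has infinite projective dimension. This was known over Cohen–Macaulay rings (Ramras [Ra]), over Golod rings [Av, Theorem 5.3.3], for modules of finite complete intersection dimension [AGP], and in further cases treated by Sun [Su1, Su2].

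Kimura settled the question in general [Ki, Theorems 1.1 and 2.2]. He proved that there are constants $0<a<b$, depending only on $R$, such that every $M$ of infinite projective dimension satisfies

$$
\begin{aligned}
a\,\beta_n(M)&\le\beta_{n+1}(M) &&\text{for } n\ge \operatorname{depth}R+1,\\
\beta_{n+1}(M)&\le b\,\beta_n(M) &&\text{for } n\ge \operatorname{depth}R+\operatorname{edim}R+1 .
\end{aligned}
$$

His is the only proof I know of. We prove the following stronger form.

**Theorem.** *There are positive integers $A$ and $B$, depending only on $R$, such that every finitely generated $R$-module $M$ satisfies:*

1. *$\beta_{n+1}(M)\le B\,\beta_n(M)$ for all $n\ge\dim R$;*
2. *$\beta_n(M)\le A\,\beta_{n+1}(M)$ for all $n\ge\operatorname{depth}R+1$.*

*In particular, if $M$ has infinite projective dimension, then*

$$
\frac1A\le\liminf_{n\to\infty}\frac{\beta_{n+1}(M)}{\beta_n(M)}\le\limsup_{n\to\infty}\frac{\beta_{n+1}(M)}{\beta_n(M)}\le B .
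$$

Since $\dim R\le\operatorname{edim}R$, Kimura's statement follows in full, with $a=1/A$ and $b=B+1$. Part (1) alone answers Avramov's question. The results on curvature loci and canonical modules in [Ki] are independent of this theorem and are not treated here.

### What is new

Kimura reaches the upper bound in four steps.

- He reduces to depth zero by passing to a syzygy and to a quotient ring.
- He proves the lower bound.
- He bounds $\beta_{n+1}$ by a linear combination of $\operatorname{edim}R$ earlier Betti numbers. This uses long exact sequences of Tor for the cycles and boundaries of a Koszul complex or, following a suggestion of L. Ma, a spectral sequence.
- He iterates the lower bound to compare each of those earlier Betti numbers with $\beta_n$.

Our proof of the upper bound uses none of these steps. A short induction produces an $\mathfrak m$-primary ideal $\mathfrak q$, independent of $M$ and $n$, for which $k^{\beta_{n+1}}$ is a subquotient of $(R/\mathfrak q)^{\beta_n}$. Comparing lengths gives (1).

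The same lemma supplies the exactness needed for (2), where we use a streamlined form of Kimura's socle argument.

Section 2 contains the entire proof. Section 3 is a complement showing that the upper bound holds already for $n\ge\dim R-1$, and in general no earlier. Section 4 credits related ideas.

## 2. The proof

Let $(F,\partial)$ be a complex of $R$-modules and $I$ an ideal. We write $z\equiv z'\pmod I$ when $z-z'\in IF$. Call $z\in F_n$ a *cycle mod $I$* if $\partial z\equiv0\pmod I$, and a *boundary mod $I$* if $z\equiv\partial v\pmod I$ for some $v\in F_{n+1}$.

**Lemma.** *Let $I=(x_1,\dots,x_c)$. There is an ideal $I'=(x_1^{e_1},\dots,x_c^{e_c})$, with all $e_i\ge1$, such that in every free resolution $F$ of every $R$-module,*

$$
\text{each cycle mod } I' \text{ of degree} >c \text{ is a boundary mod } I .
$$

*If $x_1,\dots,x_c$ is a regular sequence, one can take $I'=I$.*

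*Proof.* We use induction on $c$. For $c=0$ the assertion is the exactness of $F$ in positive degrees.

For $c>0$, put $x=x_c$ and $J=(x_1,\dots,x_{c-1})$. Apply the induction hypothesis to $J$ to get $J'\subseteq J$, and then to $J'$ to get $J''\subseteq J'$. Since $R$ is noetherian, there is $h\ge0$ with $(J'':x^{h+1})=(J'':x^h)$. Set

$$I'=J''+(x^{h+1}).$$

This choice does not involve $F$. For a regular sequence we take $J''=J'=J$ and $h=0$, which gives $I'=I$.

Let $z\in F_n$, with $n>c$, be a cycle mod $I'$. Then

$$\partial z\equiv x^{h+1}w \pmod{J''}\qquad\text{for some } w\in F_{n-1}.$$

Applying $\partial$ gives $x^{h+1}\partial w\equiv0\pmod{J''}$. Hence $x^h\partial w\equiv0\pmod{J''}$, by the choice of $h$ applied to each coordinate of $\partial w$. So $x^hw$ is a cycle mod $J''$ of degree $n-1>c-1$, and therefore

$$x^hw\equiv\partial v\pmod{J'}\qquad\text{for some } v\in F_n .$$

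The two displayed congruences show that $z-xv$ is a cycle mod $J'$, hence a boundary mod $J$. Thus $z$ is a boundary mod $J+(x)=I$. ∎

From now on $F$ is the minimal free resolution of $M$. Thus $F_n=R^{\beta_n}$, where $\beta_n=\beta_n(M)$, and $\partial F\subseteq\mathfrak mF$.

**Proof of (1).** Apply the Lemma to an ideal $I$ generated by a system of parameters. The resulting ideal $\mathfrak q=I'$ is $\mathfrak m$-primary. Put $B=\ell(R/\mathfrak q)$.

For $n\ge\dim R$, consider the map

$$F_{n+1}\longrightarrow F_n/\mathfrak qF_n$$

induced by $\partial$. By the Lemma, its kernel lies in $\partial F_{n+2}+IF_{n+1}\subseteq\mathfrak mF_{n+1}$. So its image surjects onto $F_{n+1}/\mathfrak mF_{n+1}=k^{\beta_{n+1}}$, and

$$\beta_{n+1}\le\ell(F_n/\mathfrak qF_n)=B\,\beta_n. \qquad ∎$$

**Proof of (2).** Let $Y$ be generated by a maximal regular sequence in $\mathfrak m$. Since $R/Y$ has depth zero, there is $u\in R\setminus Y$ with $\mathfrak mu\subseteq Y$. By Krull's intersection theorem, there is $s\ge1$ such that $u\notin\mathfrak a:=Y+\mathfrak m^s$. Put $A=\ell(R/\mathfrak a)$.

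Let $n>\operatorname{depth}R$. Every element of $uF_n$ is a cycle mod $Y$, because $\partial F\subseteq\mathfrak mF$. By the Lemma it is a boundary mod $Y$, hence mod $\mathfrak a$. So the image of

$$F_{n+1}/\mathfrak aF_{n+1}\longrightarrow F_n/\mathfrak aF_n$$

contains $u(F_n/\mathfrak aF_n)\cong k^{\beta_n}$, and

$$\beta_n\le\ell(F_{n+1}/\mathfrak aF_{n+1})=A\,\beta_{n+1}. \qquad ∎$$

If $M$ has infinite projective dimension, then all $\beta_n$ are positive, and the last assertion of the Theorem follows by division.

## 3. Complement: the optimal range

This section is not needed for the Theorem. It uses two published results, stated where they are applied.

**Proposition.** *Let $d=\dim R$.*

(a) *If $d\ge1$, there is a constant $C$ such that $\beta_{n+1}(M)\le C\beta_n(M)$ for all finitely generated $M$ and all $n\ge d-1$.*

(b) *If $R$ is regular and $d\ge2$, no such constant exists for $n=d-2$.*

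*Proof.* (a) Apply the Lemma to an ideal $I$ generated by $d-1$ members of a system of parameters. Then $S=R/I'$ has dimension one. In a one-dimensional noetherian local ring there is a bound $C$ on the minimal numbers of generators of all ideals [Sa, Chapter 3]. By projecting onto a coordinate and inducting on $r$, every submodule of $S^r$ is generated by at most $Cr$ elements.

For $n\ge d-1$, the image of $F_{n+1}\to F_n/I'F_n=S^{\beta_n}$ surjects onto $k^{\beta_{n+1}}$, exactly as in the proof of (1). Hence $\beta_{n+1}\le C\beta_n$.

(b) Let $\epsilon_0,\dots,\epsilon_d$ be the standard basis of $\mathbb Q^{d+1}$. By [BEKS, Theorem 1.1], the closure of the cone spanned by the Betti sequences over a regular local ring of dimension $d$ is the cone spanned by $\epsilon_0$ and the vectors $\epsilon_i+\epsilon_{i+1}$ for $0\le i<d$. An inequality $\beta_{d-1}\le C\beta_{d-2}$ valid for all modules would hold on this closure. It fails at $\epsilon_{d-1}+\epsilon_d$. ∎

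## 4. Related ideas

The length count in (1) is the familiar one over an artinian ring, which underlies the Cohen–Macaulay case [Ra]. The Lemma makes it available over every local ring. The use of a socle element together with Krull's theorem in (2) is due to Kimura [Ki].

In homological terms, the Lemma says that $\operatorname{Tor}^R_n(M,R/I')\to\operatorname{Tor}^R_n(M,R/I)$ is zero for all $M$ and all $n>c$. Vanishing statements of this kind are known. Stabilizing the ideals $(J'':x^h)$ is the device in Grothendieck's proof that inverse systems of Koszul homology are essentially zero [Gr, §2]. The statement of the Lemma can also be deduced from the maps from Tate resolutions to Koszul complexes constructed by Ganapathy and Sane [GS].

Likewise, an ideal $\mathfrak q$ as in the proof of (1) can be obtained from the much deeper uniform Artin–Rees theorem for syzygies of Aberbach, Hosry and Striuli [AHS], which answers a question of Eisenbud and Huneke. That theorem rests on annihilators of local cohomology and on Koszul annihilating sequences.

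None of these vanishing results is used above, and their bearing on Avramov's question does not seem to have been noticed. What this note adds is that connection, the direct proof of the Lemma, and the optimal range of degrees.
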